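\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\QED}{{\hfill$\Box$\medskip}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\oo}{\mathfrak{o}}

\begin{document}

\begin{center}
{\Large \bf A Short Proof of the Classification of Compact\\[2mm]
Indefinite K\"ahler-Einstein Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
Mathematics Subject Classification (2020) 53C50, 32J15, 57K41
\vspace{5mm}

\begin{abstract}
Petean's list of the compact complex surfaces that can carry an indefinite
K\"ahler-Einstein metric is obtained without gluing or vanishing theorems for
Seiberg-Witten invariants. The unwanted surfaces are excluded by explicit
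diffeomorphisms that contradict Taubes' theorem on symplectic 4-manifolds.
\end{abstract}

\section{Introduction}

The Einstein equation $Ric=\lambda g$ makes sense in every signature. For
positive definite K\"ahler metrics it reduces to an elliptic problem, and
there are strong existence theorems such as Yau's \cite{Yau}. Ellipticity is
lost for indefinite metrics. Even so, Petean \cite{Petean} showed that very
few compact complex surfaces can carry an indefinite K\"ahler solution; the
survey \cite{DGM} describes his result and later work. Here we give a
simpler proof of his theorem.

Throughout, $(M,J)$ is a compact connected complex surface with its complex
orientation, and $K$ is its canonical bundle.

\begin{definition}
An indefinite K\"ahler metric on $M$ is a $J$-invariant metric $g$ of
signature $(2,2)$ for which $\omega=g(J\cdot,\cdot)$ is closed. It is
K\"ahler-Einstein if the Ricci form $\rho=Ric(J\cdot,\cdot)$ equals
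$\lambda\omega$ for a real constant $\lambda$.
\end{definition}

As in the definite case, in holomorphic coordinates we have
\begin{equation}\label{ricci}
\rho=-i\partial\bar\partial\log|\det(g_{j\bar k})|,
\qquad\mbox{and hence}\qquad [\rho]=2\pi c_1(M).
\end{equation}

Two examples are worth keeping in mind. The flat metric $|dz|^2-|dw|^2$
descends to any complex torus, with $\lambda=0$. The round metric of
curvature $1$ on $\CP^1$, minus the hyperbolic metric on a curve of genus at
least $2$, is a solution on the product with $\lambda=1$.

A {\em global spherical shell} in $M$ is an open set with connected
complement that is biholomorphic to
$\{z\in{\bf C}^2:1-\varepsilon<|z|<1+\varepsilon\}$. The result to be proved
is Theorem 1 of \cite{Petean}.

\begin{theorem}[Petean]\label{main}
A compact complex surface with an indefinite K\"ahler-Einstein metric
belongs to one of these classes:

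a) complex tori;

b) hyperelliptic surfaces;

c) primary Kodaira surfaces;

d) minimal ruled surfaces over curves of genus at least $2$;

e) minimal surfaces of class VII which contain no global spherical shell and
whose second Betti number is positive and even.
\end{theorem}

{\em Remarks}: We keep Petean's starting point, which is to apply Taubes'
theorem to $M$ with its orientation reversed. We also keep the
Enriques-Kodaira classification, though only for Kodaira dimension at most
$0$. The main task is then to exclude blow-ups, $K3$ surfaces and surfaces
with a shell. In \cite{Petean} this takes four further results:

\begin{itemize}
\item the vanishing of Seiberg-Witten invariants on connected sums;
\item their vanishing in the presence of a scalar-flat metric;
\item Yau's theorem, to provide such a metric on a $K3$ surface;
\item the diffeomorphism classification of surfaces with a shell.
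\end{itemize}

\noindent We use none of these. Instead we write down diffeomorphisms, made
from complex conjugation on $\CP^2$ and from reflections of spheres, which
the invariants cannot tolerate. This needs only the formal properties of the
invariants and two textbook facts: symplectic manifolds can be blown up, and
all $K3$ surfaces are diffeomorphic. In addition, one application of the
maximum principle treats all values of $\lambda$, and replaces the argument
on the universal cover that \cite{Petean} uses when $\lambda=0$.

The statements of Lemmas \ref{two} and \ref{three} below are known, and the
ideas in their proofs have precedents. Fintushel and Stern \cite{FS} rule
out spheres of positive square by producing infinitely many basic classes
from the blow-up formula; see \cite{TJLi} for spheres in symplectic
manifolds. We replace that formula by the symplectic blow-up and by
reflections in $(-1)$-spheres, a device familiar from \cite{FM}. Kotschick
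\cite{Kotschick} used embedded spheres to study complex surfaces with
reversed orientation, and his is the closest earlier approach. The use of the
sign of an invariant to forbid a diffeomorphism goes back to Donaldson
\cite{Donaldson}. Proposition \ref{parity}, and the case $\lambda\neq0$ of
Proposition \ref{kod}, are observations from \cite{Petean}; we include their
proofs.

\section{Obstructions to Indefinite K\"ahler Metrics}

The Einstein equation plays no part in this section. If $g$ is an indefinite
K\"ahler metric, then $\omega$ is positive on one complex line and negative
on the orthogonal one, so $\omega\wedge\omega<0$ everywhere. Thus $\omega$ is
a symplectic form inducing the orientation of $\overline M$, the manifold $M$
oriented the opposite way.

{\it Notation}: We write $\chi$ for the Euler characteristic,
$(b^+,b^-)$ for the type of the intersection form, and $\tau=b^+-b^-$. In
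particular $b^+(\overline M)=b^-(M)$. All 4-manifolds are smooth, closed,
connected and oriented, and symplectic ones carry the symplectic orientation.
An oriented surface in a 4-manifold, its homology class and the Poincar\'e
dual class share one symbol.

\begin{proposition}\label{parity}
If $M$ has an indefinite K\"ahler metric, then $b^-(M)\geq1$ and
$1-b_1(M)+b^-(M)$ is even.
\end{proposition}

Proof: The first claim holds because $[\omega]^2<0$. On an almost complex
4-manifold we have $c_1^2=2\chi+3\tau$, and $c_1^2\equiv\tau\pmod 8$ because
$c_1$ is characteristic. So $4$ divides $\chi+\tau=2(1-b_1+b^+)$. Apply this
to the symplectic manifold $\overline M$.
\QED

Let $X$ be a 4-manifold with $b^+(X)\geq2$. A {\em homology orientation}
$\oo$ is an orientation of $H^1(X,{\bf R})\oplus H^+$, where $H^+$ is a
maximal positive subspace of $H^2(X,{\bf R})$; the choice of $H^+$ is
immaterial. The Seiberg-Witten invariant assigns an integer $SW(\sss,\oo)$ to
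each $Spin^c$ structure $\sss$ and each $\oo$. The following theorem contains
all the gauge theory we need. Parts (i) and (ii) belong to the construction
of the invariant (see \cite{Witten} or \cite[Ch.~6]{Morgan}), and (iii) is
the main theorem of \cite{Taubes}.

\begin{theorem}[Witten, Taubes]\label{sw}
Let $X$ be a 4-manifold with $b^+(X)\geq2$.

i) For each orientation-preserving diffeomorphism $f$ of $X$,
$$SW(f^*\sss,f^*\oo)=SW(\sss,\oo)=-SW(\sss,-\oo).$$

ii) Only finitely many $\sss$ have nonzero invariant.

iii) If $X$ is symplectic, its canonical $Spin^c$ structure has invariant
$\pm1$.
\end{theorem}

Call $c_1(\sss)\in H^2(X,{\bf R})$ a {\em basic class} when
$SW(\sss,\oo)\neq0$. The basic classes form a finite set, which is preserved
by orientation-preserving diffeomorphisms and contains $c_1(X)$ if $X$ is
symplectic.

All our diffeomorphisms come from one construction. Suppose that $X=Y\#Z$ and
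that $h$ is an orientation-preserving diffeomorphism of $Z$. By the disc
theorem \cite[Ch.~8, \S3]{Hirsch}, after an isotopy $h$ is the identity near
the ball used to form the sum. It then extends by the identity to a
diffeomorphism $1\#h$ of $X$. For $i=1,2$, this acts as $1\oplus h^*$ on
$H^i(X)=H^i(Y)\oplus H^i(Z)$.

\begin{lemma}\label{two}
A symplectic 4-manifold $X$ with $b^+\geq2$ contains no smoothly embedded
2-sphere of positive self-intersection.
\end{lemma}

Proof: Suppose that $S$ is such a sphere, with $S^2=n>0$. The blow-up
$X'=X\#(n+1)\overline{\CP^2}$ is symplectic \cite[\S7.1]{MS} and has the same
$b^+$. It contains disjoint spheres $S,E_0,\dots,E_n$ with $E_i^2=-1$.
Joining $S$ to $E_1,\dots,E_n$ by thin tubes gives an embedded sphere $F$,
disjoint from $E_0$, with $F^2=0$ and $F\cdot E_1=-1$. In particular the
classes $E_0$ and $F$ are linearly independent.

The normal bundle of $F$ is trivial. So for every $j\geq1$ we can tube $E_0$
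to $j$ disjoint parallel copies of $F$, and obtain an embedded sphere
$$\Sigma_j=E_0+jF,\qquad \Sigma_j^2=-1 .$$
A tubular neighborhood of $\Sigma_j$ is $\overline{\CP^2}$ minus a ball,
whence $X'=Y_j\#\overline{\CP^2}$. Let $f_j=1\#h$, with $h$ complex
conjugation. Then $f_j^*$ negates $\Sigma_j$ and fixes its orthogonal
complement. Applying it to $c=c_1(X')$ gives the basic class
$$f_j^*c=c+2(c\cdot\Sigma_j)\,(E_0+jF).$$
Since $c$ is characteristic, $c\cdot\Sigma_j$ is odd and therefore nonzero.
No two of the classes $E_0+jF$ are proportional, so the $f_j^*c$ are all
distinct. This contradicts Theorem \ref{sw}(ii).
\QED

\begin{lemma}\label{three}
In a symplectic 4-manifold $X$ with $b^+\geq2$, every smoothly embedded
3-sphere separates.
\end{lemma}

Proof: If one does not, choose an embedded loop that crosses it exactly once.
A regular neighborhood of their union is $S^1\times S^3$ minus a ball, whence
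$X=Y\#(S^1\times S^3)$. Let $h$ act on $S^1\times S^3$ by a reflection in each
factor. This preserves the orientation, so we can form $f=1\#h$.

The map $f$ is the identity on $Y_0$, the punctured copy of $Y$ in $X$. As
$H^2(X,Y_0;{\bf Z})\cong H^2(S^1\times S^3,{\bf Z})=0$, the restriction
$H^2(X,{\bf Z})\to H^2(Y_0,{\bf Z})$ is injective. Hence $f$ fixes every
class in $H^2(X)$, and also every $Spin^c$ structure, since two of these
differ by such a class. On $H^1(X,{\bf R})=H^1(Y,{\bf R})\oplus{\bf R}$ it
acts as $1\oplus(-1)$, so $f^*\oo=-\oo$. By Theorem \ref{sw}(i),
$SW(\sss,\oo)=-SW(\sss,\oo)$ for all $\sss$. This contradicts
Theorem \ref{sw}(iii).
\QED

\begin{corollary}\label{obstruct}
Suppose that $M$ has an indefinite K\"ahler metric.

i) If $b^-(M)\geq2$, then $M$ is minimal and has no global spherical shell.

ii) $M$ is neither a $K3$ surface nor an Enriques surface.
\end{corollary}

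Proof: When $b^-(M)\geq2$, both lemmas apply to $\overline M$. An exceptional
curve of $M$ would be a sphere of square $+1$ in $\overline M$, and the
sphere $|z|=1$ in a global spherical shell would not separate. This gives (i).

Every $K3$ surface has $(b^+,b^-)=(3,19)$ and is diffeomorphic to the Fermat
quartic \cite[Ch.~VIII]{BHPV}. The diffeomorphism preserves orientation
because $\tau\neq0$. A line on the quartic has square $-2$, so it becomes a
sphere of square $+2$ when the orientation is reversed, and Lemma \ref{two}
forbids this. Finally, a metric on an Enriques surface would lift to its $K3$
double cover.
\QED

\section{Indefinite K\"ahler-Einstein Surfaces}

The Einstein equation controls the Kodaira dimension $Kod(M)$.

\begin{proposition}\label{kod}
If $M$ has an indefinite K\"ahler-Einstein metric, then either
$Kod(M)=-\infty$, or $\lambda=0$ and $K^m$ is trivial for some $m>0$.
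\end{proposition}

Proof: If $Kod(M)\neq-\infty$, some $K^m$ with $m>0$ has a holomorphic section
$s\not\equiv0$. Write $s=u\,(dz_1\wedge dz_2)^m$ locally. The function
$\|s\|^2=|u|^2\,|\det(g_{j\bar k})|^{-m}$ is independent of the coordinates.
By (\ref{ricci}), away from the zeros of $s$,
$$i\partial\bar\partial\log\|s\|^2=m\rho=m\lambda\omega .$$
At a maximum of $\|s\|$ the left side is negative semidefinite, while
$\omega$ is indefinite. Thus $\lambda=0$, and $\log\|s\|^2$ is pluriharmonic
wherever $s\neq0$. By the maximum principle, the closed set on which $\|s\|$
attains its maximum is also open. So $\|s\|$ is a nonzero constant, and $s$
trivializes $K^m$.
\QED

We recall the relevant part of the Enriques-Kodaira classification, with the
standard invariants of the surfaces in it \cite[Chs.~IV--VI]{BHPV}.

\begin{itemize}
\item If $K^m$ is trivial for some $m>0$, then $M$ is a torus, a
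hyperelliptic surface, a primary Kodaira surface, a secondary Kodaira surface
(with $b_2=0$), a $K3$ surface or an Enriques surface.
\item If $Kod(M)=-\infty$, there are three possibilities. The surface is
$\CP^2$ (with $b^-=0$); or it is a $\CP^1$-bundle over a curve of genus $q$,
blown up $k\geq0$ times (with $b^-=k+1$ and $c_1^2=8(1-q)-k$); or it is of
class VII (with $b_1=1$ and $b^+=0$).
\end{itemize}

Proof of Theorem \ref{main}: By Proposition \ref{kod}, $M$ appears in one of
these two lists. Proposition \ref{parity} removes $\CP^2$ and the secondary
Kodaira surfaces, and Corollary \ref{obstruct}(ii) removes the $K3$ and
Enriques surfaces. What is left of the first list is (a), (b) and (c).

Suppose that $M$ is a $\CP^1$-bundle blown up $k$ times. If $k\geq1$, then
$M$ is not minimal and $b^-\geq2$, contrary to Corollary \ref{obstruct}(i).
So $k=0$. The class $c_1=\lambda[\omega]/2\pi$ has degree $2$ on a fiber, so
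$\lambda\neq0$ and
$$8(1-q)=c_1^2=\frac{\lambda^2}{4\pi^2}\int_M\omega\wedge\omega<0 .$$
Therefore $q\geq2$, and $M$ belongs to (d).

Suppose finally that $M$ is of class VII. Since $b_1=1$ and $b^+=0$,
Proposition \ref{parity} says that $b_2=b^-$ is positive and even. In
particular $b^-\geq2$, and Corollary \ref{obstruct}(i) places $M$ in (e).
\QED

{\em Remark 1}: The proof also gives $\lambda=0$ in cases (a)--(c) and
$\lambda\neq0$ in case (d). In case (e) we have $c_1^2=-b_2\neq0$, so again
$\lambda\neq0$. Metrics on the surfaces (a)--(c), and on a large family of
the surfaces (d), are constructed in \cite{Petean}.

{\em Remark 2}: A proof that every minimal class VII surface with $b_2>0$
contains a global spherical shell has recently been announced in
\cite{OpenAI}; see also \cite{XLi}. Granting that result, class (e) is empty.
Nothing above depends on it.

\begin{thebibliography}{99}

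\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
{\em Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{DGM} J. Davidov, G. Grantcharov and O. Mushkarov, Geometry of
neutral metrics in dimension four, arXiv:0804.2132.

\bibitem{Donaldson} S. K. Donaldson, Polynomial invariants for smooth
four-manifolds, {\em Topology} 29 (1990), 257--315.

\bibitem{FS} R. Fintushel and R. Stern, Immersed spheres in 4-manifolds and
the immersed Thom conjecture, {\em Turkish J. Math.} 19 (1995), 145--157.

\bibitem{FM} R. Friedman and J. Morgan, On the diffeomorphism types of
certain algebraic surfaces I, {\em J. Differential Geom.} 27 (1988),
297--369.

\bibitem{Hirsch} M. Hirsch, {\em Differential Topology}, Springer, 1976.

\bibitem{Kotschick} D. Kotschick, Orientations and geometrisations of compact
complex surfaces, {\em Bull. London Math. Soc.} 29 (1997), 145--149.

\bibitem{TJLi} T.-J. Li, Smoothly embedded spheres in symplectic 4-manifolds,
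{\em Proc. Amer. Math. Soc.} 127 (1999), 609--613.

\bibitem{XLi} X. Li, On classification of Class VII surfaces,
arXiv:2612.13323.

\bibitem{MS} D. McDuff and D. Salamon, {\em Introduction to Symplectic
Topology}, 3rd ed., Oxford University Press, 2017.

\bibitem{Morgan} J. Morgan, {\em The Seiberg-Witten Equations and
Applications to the Topology of Smooth Four-Manifolds}, Princeton University
Press, 1996.

\bibitem{OpenAI} OpenAI, Global spherical shells on minimal surfaces of class
VII, preprint, 2026, github.com/openai/math.

\bibitem{Petean} J. Petean, Indefinite K\"ahler-Einstein metrics on compact
complex surfaces, {\em Comm. Math. Phys.} 189 (1997), 227--235;
arXiv:dg-ga/9601010.

\bibitem{Taubes} C. H. Taubes, The Seiberg-Witten invariants and symplectic
forms, {\em Math. Res. Lett.} 1 (1994), 809--822.

\bibitem{Witten} E. Witten, Monopoles and four-manifolds,
{\em Math. Res. Lett.} 1 (1994), 769--796.

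\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge-Amp\`ere equation I,
{\em Comm. Pure Appl. Math.} 31 (1978), 339--411.

\end{thebibliography}

\end{document}
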